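\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Pset}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\oRvw}{\mathcal{R}_v^w}
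\newcommand{\Rvw}{\overline{\mathcal{R}_v^w}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Higher Poisson degeneracy loci of flag varieties]{Higher Poisson degeneracy loci of flag varieties and Bondal's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Poisson degeneracy loci $D_{2k}$ of flag varieties for all $k$. For the standard Poisson structure on a full flag variety, every proper locus $D_{2k}$ is shown to have dimension $2k+l_\Delta(w_0)$, and its irreducible components are classified. These schemes are all generically reduced exactly when the group is simply laced. The dimension of $D_0$ is computed for every partial flag variety. We then prove Bondal's conjecture for all Poisson structures on the flag varieties whose irreducible factors have Picard number at least three, and for all Poisson homogeneous structures on arbitrary flag varieties. The conjectured bound is attained on every flag variety. Finally, we prove the nonemptiness part of the conjecture in general: every Poisson structure on a Fano manifold has a zero.
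\end{abstract}
\maketitle

\section{Introduction}
\subsection{Degeneracy loci and Bondal's conjecture}
Let $\sigma\in H^0(X,\wedge^2T_X)$ be a Poisson structure on a complex projective manifold $X$. Its \emph{degeneracy locus} $D_{2k}(X,\sigma)$ is the zero scheme of $\sigma^{k+1}$. It is supported on the points where $\sigma$ has rank at most $2k$. Bondal \cite{Bo} conjectured that, if $X$ is Fano, then these loci are nonempty and
\begin{equation}\label{eq:Bondal}
\dim D_{2k}(X,\sigma)\geq 2k+1\quad\text{for all}\quad 0\leq 2k<\dim X.
\end{equation}
The largest proper locus was treated by Polishchuk \cite{P} and Beauville \cite{Be}. Work of Gualtieri--Pym \cite{GP} and Druel--Pereira--Pym--Touzet \cite{DPPT2} gives \eqref{eq:Bondal} for the two largest values of $k$, and so proves the conjecture for $\dim X\leq5$. See also \cite{A} for partial results.

\subsection{Flag varieties as Poisson homogeneous spaces}
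Let $G$ be a connected simply connected complex semisimple group with Lie algebra $\g$, and let $P\supseteq B_+$ be a parabolic subgroup. By an \emph{$r$-matrix} we mean an element $R\in\wedge^2\g$ whose Schouten square is $G$-invariant. Through the action of $\g$ it induces a Poisson structure $\sigma_R$ on $G/P$. These are the Poisson homogeneous structures on $G/P$ in the sense of Drinfeld \cite{Dr}. They include the Belavin--Drinfeld structures and the triangular ones. The basic example is the \emph{standard Poisson structure} $\pi$, whose torus orbits of symplectic leaves on $G/B_+$ are the open Richardson varieties $\oRvw$ \cite{GY}.

Casbi, Masoomi and Yakimov \cite{CMY} described the locus $D_0$ of $\pi$. They proved that its irreducible components are powers of $\Pset^1$, that $D_0(G/B_+,\pi)$ has dimension equal to the reflection length of the longest Weyl group element,
\[
m:=l_\Delta(w_0)=\dim\Ker(w_0+1),
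\]
and that it is not reduced for $SL_3$ and $SL_4$. Gashi and Yakimov \cite{GaY} showed that every Richardson variety isomorphic to a power of $\Pset^1$ lies in $D_0$. We pass from $k=0$ to all $k$, and from $\pi$ to arbitrary Poisson structures.

\subsection{Results}
Let $\Delta\supseteq\Delta^L$ be the root systems of $G$ and of the Levi subgroup of $P$, and let $N$ and $N_L$ be their numbers of positive roots. Denote by $d_P$ the largest number of pairwise orthogonal roots in $\Delta\setminus\Delta^L$. Our first result extends \cite[Theorem C(ii)]{CMY} in both $k$ and $P$.

\begin{thmA}
The following hold for all $G$ and $P$:
\begin{enumerate}
\item[(i)] $\dim D_0(G/P,\pi)=d_P$.
\item[(ii)] $\dim D_{2k}(G/P,\pi)\leq 2k+m$, with equality if $d_P=m$ and $2k+m\leq N-2N_L$.
\item[(iii)] $\dim D_{2k}(G/B_+,\pi)=\min(2k+m,N)$ for all $k\geq0$.
\end{enumerate}
\end{thmA}

For Weyl group elements $v\leq w$ set
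\[
K(v,w):=\Ker(vw^{-1}+1),\qquad \rk(v,w):=l(w)-l(v)-\dim K(v,w).
\]
The second result describes the components and the scheme structure.

\begin{thmB}
The following hold for all $G$:
\begin{enumerate}
\item[(i)] For $2k<N-m$, the locus $D_{2k}(G/B_+,\pi)$ is connected. Its irreducible components are the varieties $\Rvw$ such that $\rk(v,w)=2k$ and no root $\gamma\perp K(v,w)$ satisfies $s_\gamma v\lessdot v$ or $w\lessdot s_\gamma w$.
\item[(ii)] If $G$ is simply laced, then all $D_{2k}(G/B_+,\pi)$ are generically reduced. Otherwise $D_0(G/B_+,\pi)$ is nonreduced along an entire irreducible component.
\item[(iii)] $D_0(G/B_+,\pi)$ is reduced if and only if $G$ is a power of $SL_2$.
\end{enumerate}
\end{thmB}

For $\pi$, the bound \eqref{eq:Bondal} is immediate, because Schubert varieties are Poisson subvarieties. Our main result shows that a substitute for them exists in much greater generality.

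\begin{thmC}
Let $X=G/P$.
\begin{enumerate}
\item[(i)] If every simple factor of $G$ has at least three simple roots outside $\Delta^L$, then every Poisson structure on $X$ equals $\sigma_R$ for a unique $r$-matrix $R$.
\item[(ii)] For every $P$ and every $r$-matrix $R$, each irreducible Poisson subvariety of $(X,\sigma_R)$ of positive dimension contains a Poisson subvariety of codimension one. In particular, \eqref{eq:Bondal} holds for $\sigma_R$.
\item[(iii)] For every $P$ there is an $r$-matrix $R$ such that $\dim D_{2k}(X,\sigma_R)=2k+1$ for all $0\leq 2k<\dim X$.
\end{enumerate}
Hence Bondal's conjecture holds, and is sharp, for every flag variety whose irreducible factors have Picard number at least three.
\end{thmC}

Together with the known results in dimension at most four, this proves the conjecture for all Poisson structures on $G/B_+$ for every simple $G$ other than $G_2$. Our last result applies to the remaining flag varieties, and to all Fano manifolds.

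\begin{thmD}
Let $\sigma$ be a Poisson structure on a projective manifold $X$, and let $2r$ be the smallest dimension of a symplectic leaf. Then $H^{2r}(X,\OO_X)\neq0$. In particular, if $X$ is Fano or rationally connected, then $\sigma$ has a zero, so all $D_{2k}(X,\sigma)$ are nonempty.
\end{thmD}

The closest earlier results are those of Druel, Pereira, Pym and Touzet. They obtained Hodge theoretic conditions for the existence of zeros \cite{DPPT1}, and proved the nonvanishing of $H^{2r}(X,\OO_X)$ in the presence of a suitable positive current \cite[\S4]{DPPT2}. Mori theory was applied to regular foliations of codimension two with trivial canonical class by Druel \cite{Dru}.

Two problems are not settled here. We do not prove \eqref{eq:Bondal} for Poisson structures other than the $\sigma_R$ when $X$ has a factor of Picard number at most two, for instance on $\Pset^n$. We also have no closed formula for $\dim D_{2k}(G/P,\pi)$ outside the cases in Theorem A; see Example \ref{ex:range}.

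\section{Background material on flag varieties and Poisson structures}
In this section we fix notation and recall the facts about symplectic leaves that are used later.

\subsection{Root systems and Richardson varieties}
Let $B_\pm$ be opposite Borel subgroups of $G$ with unipotent radicals $U_\pm$. Let $T=B_+\cap B_-$, and let $\n_\pm$ and $\tor$ be the Lie algebras of $U_\pm$ and $T$. Fix a nondegenerate invariant form $(\cdot,\cdot)$ on $\g$ that is positive definite on the real span of the roots, and identify $\g^*\simeq\g$ and $\tor^*\simeq\tor$. Denote by $\Delta_\pm$ the positive and negative roots, by $\rho$ the half sum of $\Delta_+$, by $W$ the Weyl group and by $\lessdot$ the covering relation of the Bruhat order. The set $W^P$ consists of the $w\in W$ with $w(\Delta^L\cap\Delta_+)\subseteq\Delta_+$. A simple root is called \emph{marked} if it is not in $\Delta^L$.

For $v\leq w$, the variety $\oRvw=B_-vB_+/B_+\cap B_+wB_+/B_+$ is smooth and irreducible of dimension $l(w)-l(v)$. Its closure is the union of the $\mathcal R_{v'}^{w'}$ with $v\leq v'\leq w'\leq w$.

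\begin{theorem}[\cite{GY}; {\cite[Theorems A, 3.1 and Proposition 5.1]{CMY}}]\label{t:known}
\hfill
\begin{enumerate}
\item[(i)] $\oRvw$ is a Poisson submanifold of $(G/B_+,\pi)$ of constant rank $\rk(v,w)$.
\item[(ii)] For $v\leq w\in W^P$, the projection $G/B_+\to G/P$ maps $\oRvw$ isomorphically onto a Poisson submanifold. These submanifolds partition $G/P$.
\item[(iii)] If $\rk(v,w)=0$, then $vw^{-1}$ is the product of the reflections in $l(w)-l(v)$ pairwise orthogonal roots of $\Delta_+\cap w\Delta_-$.
\end{enumerate}
\end{theorem}

\subsection{Poisson subvarieties and isotropy Lie algebras}
A \emph{Poisson subvariety} of $(X,\sigma)$ is a closed subvariety that is a union of symplectic leaves. The Zariski closure of a union of leaves is a Poisson subvariety. So are the irreducible components and the singular locus of a Poisson subvariety \cite{P,GP}.

Let $\sigma^\sharp:\Omega^1_X\to T_X$ be the contraction with $\sigma$. The image $F_x$ of $\sigma^\sharp_x$ is the tangent space to the leaf through $x$. The kernel $\ii_x$ is a Lie algebra under $[df,dg]=d\{f,g\}$. Suppose that $\sigma$ has rank $2k$ at $x$. By Weinstein's splitting theorem, near $x$ the scheme $D_{2k}$ is the product of the leaf with the zero scheme of a transverse Poisson structure, whose linear part is the bracket of $\ii_x$. Hence
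\begin{equation}\label{eq:tangent}
\dim T_xD_{2k}=2k+\dim\ii_x/[\ii_x,\ii_x].
\end{equation}

\subsection{$r$-matrices and their doubles}\label{sec:double}
Let $X=G/P$. For $x\in X$ let $\p_x$ be its stabilizer in $\g$, with nilradical $\uu_x$. Then $T_xX=\g/\p_x$ and $T_x^*X=\uu_x$. The action of $\g$ gives maps $\chi:\wedge^j\g\to H^0(X,\wedge^jT_X)$ that preserve Schouten brackets up to sign. Zero is not a weight of $\wedge^j(\g/\p_x)$ for $j\geq1$, so
\begin{equation}\label{eq:noinv}
H^0(X,\wedge^jT_X)^G=0\quad\text{for}\quad j\geq1.
\end{equation}
Thus $\sigma_R:=\chi(R)$ is Poisson for every $r$-matrix $R$.

We view $R$ as a skew-symmetric endomorphism of $\g$, so that $\sigma_R^\sharp(a)=Ra \bmod\p_x$ for $a\in\uu_x$. The invariance of $[R,R]$ is equivalent to
\begin{equation}\label{eq:YB}
[Ra,Rb]+\kappa[a,b]=R\big([Ra,b]+[a,Rb]\big),
\end{equation}
where $\kappa$ acts by a scalar on each simple factor. The standard $r$-matrix $R_{\rm st}$ is $\pm1$ on $\n_\pm$ and $0$ on $\tor$. It has $\kappa=1$ and gives $\pi$.

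The \emph{double} is the Lie algebra $\mathfrak d=\g\oplus\tau\g$ with $[a,\tau b]=\tau[a,b]$ and $[\tau a,\tau b]=\kappa[a,b]$. By \eqref{eq:YB},
\[
\g_R:=\{Ra+\tau a\mid a\in\g\}
\]
is a subalgebra. Consider a simple factor $G_i$ on which $\kappa=c^2$, and let $P_i=P\cap G_i$, with unipotent radical $U_i$.
\begin{itemize}
\item If $c\neq0$, the map $a+\tau b\mapsto(a+cb,a-cb)$ identifies the corresponding factor of $\mathfrak d$ with the Lie algebra of $\widetilde G_i:=G_i\times G_i$. Put $Q_i:=\{(p,p')\in P_i\times P_i\mid p^{-1}p'\in U_i\}$.
\item If $c=0$, put $\widetilde G_i:=G_i\ltimes\g_i$ and $Q_i:=P_i\ltimes\operatorname{Lie}U_i$.
\end{itemize}
The linear algebraic group $\widetilde G=\prod\widetilde G_i$ contains $G$, and $Q=\prod Q_i$ satisfies $Q\cap G=P$. So $X$ is a closed subvariety of $\widetilde G/Q$. The stabilizer of $x\in X$ in $\mathfrak d$ is $\q_x=\p_x+\tau\uu_x$. The next lemma is a form of the dressing description of symplectic leaves, cf.\ \cite{Dr,LY}.

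\begin{lemma}\label{l:double}
For $\sigma_R$ and $x\in X$ we have $F_x=T_xX\cap(\g_R\cdot x)$ inside $T_x(\widetilde G/Q)$, and $\ii_x\simeq\g_R\cap\q_x$ as Lie algebras.
\end{lemma}
\begin{proof}
The vector $(Ra+\tau a)\cdot x$ is tangent to $X$ if and only if $a\in\uu_x$, and then it equals $\sigma_R^\sharp(a)$. This gives the first claim, and the second one for vector spaces. Let $df_x=a$ and $dg_x=b$ lie in $\ii_x$. For $c\in\g$, the derivative of $\{f,g\}$ along $\chi(c)$ at $x$ is the value of the Lie derivative of $\sigma_R$ on $(a,b)$. Up to a global sign this is
\[
\big([c,Ra]-R[c,a],b\big)=\big(c,[Ra,b]+[a,Rb]\big),
\]
which matches the bracket of $\g_R$.
\end{proof}

\section{The dimensions of the degeneracy loci of the standard structure}
In this section we prove Theorem A. Strata of rank zero are constructed from iterated simple roots. This replaces the construction by Kostant's cascade in \cite{CMY}, and it can be carried out relative to any $P$.

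\subsection{An upper bound for the corank}
The following is a special case of a result of Springer \cite{S}.

\begin{lemma}\label{l:upper}
For all $u\in W$ we have $\dim\Ker(u+1)\leq m$.
\end{lemma}
\begin{proof}
Let $x$ be a real vector with $ux=-x$, and choose $y\in W$ with $yx$ dominant. Then $-yx$ is the antidominant element of $Wx$, so $-yx=w_0yx$. Thus the real space $\Ker(u+1)$ is covered by the finitely many subspaces $y^{-1}\Ker(w_0+1)$, and it lies in one of them.
\end{proof}

\subsection{Towers of roots}
For roots $\gamma_1,\dots,\gamma_d$ set $\Delta_j:=\Delta\cap\{\gamma_1,\dots,\gamma_j\}^\perp$, with positive system $\Delta_j\cap\Delta_+$. We call the sequence a \emph{tower} if $\gamma_j$ is a simple root of $\Delta_{j-1}$ for every $j$. Here $\Delta_0=\Delta$.

\begin{proposition}\label{p:tower}
For every tower $\gamma_1,\dots,\gamma_d$ there is $w\in W$ such that, with $v:=ws_{\gamma_1}\cdots s_{\gamma_d}$, the following hold:
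\begin{enumerate}
\item[(i)] $v\leq w$, $l(w)-l(v)=d$, and $K(v,w)$ has basis $w\gamma_1,\dots,w\gamma_d$. In particular $\rk(v,w)=0$.
\item[(ii)] If no $\gamma_j$ lies in $\Delta^L$, then $w\in W^P$.
\item[(iii)] $w\Delta_d$ is a standard parabolic subsystem $\Delta_J$, and $v,w$ have minimal length in $W_Jv$ and $W_Jw$.
\item[(iv)] If $\Delta_d=\varnothing$, then $v=w_0w$ and $d=m$.
\end{enumerate}
\end{proposition}
\begin{proof}
For small $\varepsilon>0$ put
\[
z_0:=\gamma_1+\varepsilon\gamma_2+\dots+\varepsilon^{d-1}\gamma_d,\qquad z:=z_0-\varepsilon^d\rho,\qquad u:=s_{\gamma_1}\cdots s_{\gamma_d}.
\]
The vector $z$ is regular. Let $w$ be the element for which $-wz$ is dominant. Then
\[
\Theta:=w^{-1}\Delta_-=\{\alpha\in\Delta\mid(\alpha,z)>0\}=E_1\sqcup\dots\sqcup E_d\sqcup(\Delta_d\cap\Delta_-),
\]
where $E_j:=\{\alpha\in\Delta_{j-1}\mid(\alpha,\gamma_j)>0\}$.

(i) We have $l(w)=\sharp(\Theta\cap\Delta_+)$ and $l(v)=\sharp(u\Theta\cap\Delta_+)$. Since $uE_j=-E_j$ and $u$ fixes $\Delta_d$ pointwise,
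\[
l(w)-l(v)=\sum_j\big(\sharp(E_j\cap\Delta_+)-\sharp(E_j\cap\Delta_-)\big).
\]
The root $\gamma_j$ is simple in $\Delta_{j-1}$. So the involution $\alpha\mapsto-s_{\gamma_j}\alpha$ of $E_j\setminus\{\gamma_j\}$ exchanges positive and negative roots, and each summand equals $1$. Moreover $ws_{\gamma_1}\cdots s_{\gamma_{j-1}}(\gamma_j)=w\gamma_j\in\Delta_-$, so each successive reflection goes down in the Bruhat order. The description of $K(v,w)$ follows from $vw^{-1}=wuw^{-1}$.

(ii) Let $\alpha\in\Delta^L$ be simple. If $\alpha\in\Delta_d$, then $\alpha\notin\Theta$. Otherwise let $j$ be minimal with $(\alpha,\gamma_j)\neq0$. Then $\alpha$ and $\gamma_j$ are distinct simple roots of $\Delta_{j-1}$, so $(\alpha,\gamma_j)<0$ and again $\alpha\notin\Theta$. Thus $w\alpha\in\Delta_+$.

(iii) The vector $-wz_0$ is dominant, and $w\Delta_d$ is the set of roots orthogonal to it. The elements $v$ and $w$ agree on $\Delta_d$ and map $\Delta_d\cap\Delta_+$ into $\Delta_+$.

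(iv) In this case $-wz_0$ is regular dominant, and $vw^{-1}$ sends it to its negative. So $vw^{-1}=w_0$, and $d=m$ by (i).
\end{proof}

\begin{lemma}\label{l:exchange}
There is a tower of length $d_P$ in $\Delta\setminus\Delta^L$.
\end{lemma}
\begin{proof}
Write $\Delta^L=\Delta\cap\lambda^\perp$ with $\lambda$ dominant. Call a set of $d_P$ pairwise orthogonal roots in $\Delta\setminus\Delta^L$ a \emph{frame}. It suffices to show that, if $d_P>0$, some frame contains a simple root $\gamma_1$. Indeed, $\lambda$ is also dominant for $\Delta_1$, so induction applies. We may assume that $\Delta$ is irreducible.

\emph{Simply laced types.} Choose a frame $\Omega$ and a positive root $\beta\in\Omega$ whose height is as small as possible among all such choices. Suppose that $\beta$ is not simple, and take a simple root $\alpha$ with $(\alpha,\beta)>0$. By minimality $s_\alpha\Omega$ is not a frame. So $\alpha$ is marked, and $\delta:=s_\alpha\beta'\in\Delta^L$ for some $\beta'\in\Omega$. The roots $\alpha$ and $\delta$ are neither proportional nor orthogonal, hence $\beta'=s_\alpha\delta=\pm s_\delta\alpha$. Then $s_\delta\Omega$ is a frame containing $\pm\alpha$. Changing a sign if necessary, we contradict the minimality of the height.

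\emph{Types $B_n$ and $C_n$.} In the usual basis $e_1,\dots,e_n$, let the first $p$ coordinates of $\lambda$ be the nonzero ones. Every root outside $\Delta^L$ involves an index $\leq p$, and each index occurs in at most two members of an orthogonal set. So $d_P\leq\min(n,2p)$. Put $t=\min(p,n-p)$. The roots $e_{p+1-i}\pm e_{p+i}$ for $1\leq i\leq t$, together with the positive roots proportional to $e_i$ for $i\leq p-t$, attain this bound. They include the $p$-th simple root.

\emph{Types $G_2$ and $F_4$.} Let $\alpha$ be a marked simple root. The system $\Delta^L\cap\alpha^\perp$ is generated by simple roots not adjacent to $\alpha$. In type $G_2$ it is empty, so $\alpha$ and a root orthogonal to it form a frame. In type $F_4$ it contains no root of the same length as $\alpha$. The roots of that length form a system of type $D_4$, so $\alpha$ and three of them form a frame.
\end{proof}

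\subsection{Proof of Theorem A}
(i) If $w\in W^P$ and $\beta\in\Delta_+\cap w\Delta_-$, then $w^{-1}\beta\notin\Delta^L$. So Theorem \ref{t:known} gives $\dim D_0\leq d_P$. Lemma \ref{l:exchange} and Proposition \ref{p:tower}(i,ii) give a stratum of rank zero and dimension $d_P$.

(ii) The inequality follows from Theorem \ref{t:known} and Lemma \ref{l:upper}. Assume that $d_P=m$, and take a tower as in Lemma \ref{l:exchange}. Then $\Delta_m=\varnothing$, since $m+1$ orthogonal roots would contradict Lemma \ref{l:upper}. Proposition \ref{p:tower} gives $w\in W^P$ with $w_0w\leq w$ and $l(w)=(N+m)/2$.

The poset $W^P$ is graded by length and has a greatest element of length $N-N_L$. So for $2k+m\leq N-2N_L$ there is $w'\in W^P$ with $w'\geq w$ and $l(w')=l(w)+k$. Then $w_0w'\leq w_0w\leq w\leq w'$. The stratum of the pair $(w_0w',w')$ has dimension $2k+m$ and rank $2k$.

(iii) A tower that cannot be extended has length $m$ by Proposition \ref{p:tower}(iv), so $d_{B_+}=m$. Now use (ii) and the fact that the generic rank is $\rk(1,w_0)=N-m$. \qed

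\begin{example}\label{ex:range}
Let $G=SL_n$ and let $P$ have blocks of sizes $n_1,\dots,n_s$. Orthogonal sets in $\Delta\setminus\Delta^L$ are matchings in a complete multipartite graph, so
\[
\dim D_0(G/P,\pi)=\min\big(\lfloor n/2\rfloor,\ n-\max_i n_i\big).
\]
For $k>0$ the dimension of $D_{2k}$ can lie on either side of $2k+d_P$. For blocks $(2,3)$ we have $d_P=2$ and $\dim D_4=5$, since $\pi$ is generically symplectic. For blocks $(1,4,1)$ we again have $d_P=2$, but the pair $v=(2\,3)(4\,5)$, $w=(1\,6)$ gives $\dim D_4=7$.
\end{example}

\section{Irreducible components and reducedness}
In this section we compute the isotropy Lie algebras on $G/B_+$ and deduce Theorem B.

\subsection{Tangent spaces to the degeneracy loci}
For later use we allow a twist of $\pi$. If $R_0$ is a skew-symmetric endomorphism of $\tor$, extended by zero on $\n_\pm$, then $R=R_{\rm st}+R_0$ satisfies \eqref{eq:YB} with $\kappa=1$. Set
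\[
\mathfrak l_0:=\{(R_0h+h,R_0h-h)\mid h\in\tor\},\qquad\mathfrak l_{v,w}:=\{(wh,vh)\mid h\in\tor\}.
\]

\begin{lemma}\label{l:isotropy}
For $\sigma_R$ and $x\in\oRvw$, the Lie algebra $\ii_x$ is isomorphic to the subalgebra
\[
(\mathfrak l_0\cap\mathfrak l_{v,w})\ltimes\big((\n_+\cap w\n_+)\oplus(\n_-\cap v\n_+)\big)\subseteq\g\oplus\g .
\]
\end{lemma}
\begin{proof}
In $\mathfrak d=\g\oplus\g$ we have $\g_R=\mathfrak l_0\ltimes(\n_+\oplus\n_-)$, which is normalized by $U_+\times U_-$. The stabilizer $\q$ of the base point is $\mathfrak l_{1,1}\ltimes(\n_+\oplus\n_+)$, which is normalized by $B_+\times B_+$. Write $x=g_+\dot wB_+=g_-\dot vB_+$ with $g_\pm\in U_\pm$. Then $\q_x=\Ad_{(g_+\dot w,\,g_-\dot v)}\q$. Hence $\g_R\cap\q_x$ is conjugate to $\g_R\cap\Ad_{(\dot w,\dot v)}\q$, which is the stated subalgebra. Apply Lemma \ref{l:double}.
\end{proof}

Set $\Psi(w):=\Delta_+\cap w\Delta_+$. Call $\gamma\in\Psi(w)$ \emph{indecomposable} if it is not a sum of two elements of $\Psi(w)$. Let $e(w,K)$ be the number of indecomposable roots of $\Psi(w)$ orthogonal to a subspace $K$.

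\begin{proposition}\label{p:tangent}
If $x\in\oRvw$, $\rk(v,w)=2k$ and $K=K(v,w)$, then
\[
\dim T_xD_{2k}(G/B_+,\pi)=l(w)-l(v)+e(w,K)+e(vw_0,K).
\]
\end{proposition}
\begin{proof}
For $R_0=0$ we have $\mathfrak l_0\cap\mathfrak l_{v,w}=\{(h,-h)\mid h\in K\}$. The two nilpotent summands in Lemma \ref{l:isotropy} have roots $\Psi(w)$ and $-\Psi(vw_0)$. So the abelianization of $\ii_x$ has dimension $\dim K+e(w,K)+e(vw_0,K)$. Apply \eqref{eq:tangent}.
\end{proof}

\begin{lemma}\label{l:cover}
Let $\gamma\in\Psi(w)$. Then $w\lessdot s_\gamma w$ if and only if there is no root $\alpha\neq\gamma$ with $\alpha,-s_\gamma\alpha\in\Psi(w)$. In simply laced types this holds if and only if $\gamma$ is indecomposable.
\end{lemma}
\begin{proof}
We have $l(w)=N-\sharp\Psi(w)$, and we compare $\Psi(w)$ with $\Psi(s_\gamma w)$. The root $\gamma$ is lost, and the roots orthogonal to $\gamma$ are unaffected. The other roots fall into quadruples $\{\pm\alpha,\pm\alpha'\}$ with $(\alpha,\gamma)>0$ and $\alpha'=-s_\gamma\alpha$. The sum $\alpha+\alpha'$ is a positive multiple of $\gamma$, so each of $\Delta_+$ and $w\Delta_+$ contains at least one of $\alpha,\alpha'$.

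If $w\Delta_+$ contains only one of them, then its intersection with the quadruple is $s_\gamma$-stable. If it contains both, then $s_\gamma w\Delta_+$ contains their negatives. So the quadruple lowers the count by $2$ if $\alpha,\alpha'\in\Psi(w)$, and does not change it otherwise. In simply laced types the pairs $\{\alpha,\alpha'\}$ are exactly the pairs of roots with sum $\gamma$.
\end{proof}

\subsection{Proof of Theorem B}
(i) Every $\Rvw$ meets $D_0$, which is connected by \cite[Theorem C(i)]{CMY}. So $D_{2k}$ is connected.

Enlarge the interval $[v,w]$ by one cover, $s_\gamma v\lessdot v$ or $w\lessdot s_\gamma w$. Let $K$ and $K'$ be the old and new kernels. Then $K\cap\gamma^\perp=K'\cap\gamma^\perp$. Also $\dim K'-\dim K$ is odd, because ranks are even. Hence $\dim K'=\dim K+1$ if $\gamma\perp K$, and $\dim K'=\dim K-1$ otherwise. The rank is unchanged in the first case and grows by $2$ in the second.

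The components of $D_{2k}$ correspond to the maximal intervals of rank at most $2k$. Since $D_{2k}$ is closed, an interval is maximal if and only if no enlargement by one cover has rank at most $2k$. Every interval other than $[1,w_0]$ can be enlarged, and (i) follows.

(ii) Note that $s_\gamma v\lessdot v$ if and only if $vw_0\lessdot s_\gamma vw_0$. Let $G$ be simply laced and let $\Rvw$ be a component. By (i) and Lemma \ref{l:cover}, both correction terms in Proposition \ref{p:tangent} vanish. So $D_{2k}$ is smooth along $\oRvw$.

Now suppose that $G$ is not simply laced. There is a tower with $\Delta_d$ of type $B_2$ or $G_2$. Indeed, the orthogonal complement of a suitable simple root in $B_n$, $C_n$, $F_4$ has type $B_{n-1}$, $C_{n-1}$, $C_3$, and the other simple factors can be exhausted. Take $v,w,J$ from Proposition \ref{p:tower}. Let $\alpha$ be the long and $\beta$ the short simple root of $\Delta_J$. Put
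\[
(v',w'):=(1,s_\beta)\ \text{ in type }B_2,\qquad(v',w'):=(s_\beta,s_\beta s_\alpha)\ \text{ in type }G_2.
\]
By Proposition \ref{p:tower}(iii), $v'v\leq w'w$, and their lengths differ by $d+1$. The space $K:=K(v'v,w'w)$ is spanned by $K(v,w)$ and the root $\beta$, respectively $\alpha+3\beta$. So $\rk(v'v,w'w)=0$, and the only positive root orthogonal to $K$ is $\gamma:=\alpha+\beta$.

We have $\gamma\in\Psi(v'v)$, so $s_\gamma v'v>v'v$. The set $\Psi(w'w)\cap\Delta_J$ equals
\[
\{\alpha,\ \alpha+\beta,\ \alpha+2\beta\},\quad\text{respectively}\quad\{\alpha,\ \alpha+\beta,\ \alpha+2\beta,\ 2\alpha+3\beta\}.
\]
It contains $\alpha$ and $-s_\gamma\alpha$. By Lemma \ref{l:cover} and (i), $\overline{\mathcal R_{v'v}^{w'w}}$ is a component of $D_0$. The set does not contain $\beta$, so $\gamma$ is indecomposable in $\Psi(w'w)$. By Proposition \ref{p:tangent}, $D_0$ is singular at the general point of this component, and so it is nonreduced there.

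(iii) If $G$ is a power of $SL_2$, then $\pi=0$. Otherwise let $\alpha,\alpha'$ be adjacent simple roots. The coordinate ring of $U_-B_+/B_+$ is a polynomial ring in $T$-eigenfunctions $x_\beta$ of weights $\beta\in\Delta_+$. The ideal of $D_0$ is generated by their brackets. In weight $\alpha+\alpha'$ the ring has dimension two, and the ideal is spanned by $\{x_\alpha,x_{\alpha'}\}$. Take a function $f$ of this weight outside the ideal.

The strata of $D_0$ in this chart are the $\mathcal R_1^w$ with $\rk(1,w)=0$. By Theorem \ref{t:known}(iii) all roots of $\Delta_+\cap w\Delta_-$ are then pairwise orthogonal, so $w$ is a product of commuting simple reflections. Thus $\mathcal R_1^w$ lies in an affine space whose coordinates have pairwise orthogonal simple roots as weights, and $f$ vanishes on it. Hence $f$ is a nonzero nilpotent on $D_0$. \qed

\section{Bondal's conjecture for flag varieties}
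In this section we prove Theorem C. Throughout, $X=G/P$ and $\p=\operatorname{Lie}P$.

\subsection{All Poisson structures come from $r$-matrices}
Assume here that every simple factor of $G$ has at least three marked roots. For a $P$-module $E$, write $H^i(E)$ for the cohomology of the bundle $G\times_PE$ on $X$. Related cohomology groups on $G/B_+$ were studied in \cite{VX}.

\begin{lemma}\label{l:Bott}
The group $G$ acts trivially on $H^i(S^j\p)$ for all $i\leq2$ and all $j$.
\end{lemma}
\begin{proof}
Pull back to $G/B_+$ and filter by line bundles. Suppose that the dual of the irreducible module with highest weight $\mu$ occurs. By the Borel--Weil--Bott theorem, $-\lambda=y(\mu+\rho)-\rho$ for some weight $\lambda$ of $S^j\p$ and some $y\in W$ of length $i$. Hence
\[
\mu+\lambda=(\mu+\rho)-y(\mu+\rho)
\]
involves at most two simple roots. The coefficients of $\lambda$ at the marked roots are nonnegative. If $\mu\neq0$, then $\mu$ has positive coefficients at all simple roots of some simple factor. So $\mu+\lambda$ involves at least three marked roots, a contradiction.
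\end{proof}

\begin{proof}[Proof of Theorem C(i)]
The sequence $0\to\p\to\g\to\g/\p\to0$ gives
\[
0\to H^0(\p)\to\g\to H^0(X,T_X)\to H^1(\p)\to0.
\]
The two middle terms have no invariants, by semisimplicity and \eqref{eq:noinv}. So $H^0(\p)=H^1(\p)=0$ by Lemma \ref{l:Bott}.

Let $E_j$ be the kernel of $\wedge^j\g\to\wedge^j(\g/\p)$. On $\wedge^j\g$, the map $\chi$ has kernel $H^0(E_j)$, and its cokernel embeds in $H^1(E_j)$. We use the exact Koszul complexes
\begin{gather*}
0\to S^2\p\to\p\otimes\g\to E_2\to0,\\
0\to S^3\p\to S^2\p\otimes\g\to\p\otimes\wedge^2\g\to E_3\to0.
\end{gather*}
Recall that $H^i(E\otimes V)=H^i(E)\otimes V$ for a $G$-module $V$.

The first complex gives $H^0(E_2)\simeq H^1(S^2\p)$ and $H^1(E_2)\subseteq H^2(S^2\p)$. So $G$ acts trivially on the kernel and cokernel of $\chi:\wedge^2\g\to H^0(X,\wedge^2T_X)$. Neither side has invariants. Therefore this map is an isomorphism, and $H^1(S^2\p)=0$.

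Since $H^0(\p)=H^1(S^2\p)=0$, the second complex gives $H^0(E_3)\subseteq H^2(S^3\p)$. So the kernel of $\chi$ on $\wedge^3\g$ consists of invariants. Thus every bivector field is $\chi(R)$ for a unique $R$, and if it is Poisson, then $[R,R]$ is invariant.
\end{proof}

\subsection{Poisson subvarieties of codimension one}
The next lemma is due to Druel--Pereira--Pym--Touzet \cite[\S4.2]{DPPT2}, following Esteves--Kleiman \cite{EK}. We include a proof.

\begin{lemma}\label{l:EK}
Let $\sigma$ be a Poisson structure on $X$, and let $Y$ be an irreducible Poisson subvariety whose dimension and generic rank both equal $2r>0$. Then $Y\cap D_{2r-2}$ has dimension $2r-1$.
\end{lemma}
\begin{proof}
The map $\sigma^r:\Omega_X^{2r}\to\OO_X$ induces a map $\Omega_Y^{2r}\to\OO_Y$. It is an isomorphism on $Y\setminus D_{2r-2}$, which is a leaf. Suppose that $\dim(Y\cap D_{2r-2})\leq2r-2$. Then its kernel and cokernel have no cohomology in degrees $\geq2r-1$, so $H^{2r}(Y,\Omega_Y^{2r})\to H^{2r}(Y,\OO_Y)$ is injective.

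Let $\theta\in H^1(X,\Omega^1_X)$ be an ample class. The restriction of $\theta^{2r}$ to $Y$ is nonzero, since it has nonzero integral over a resolution of $Y$. Its image in $H^{2r}(Y,\OO_Y)$ comes from $H^{2r}(X,\OO_X)=0$. This is a contradiction.
\end{proof}

The leaves of $\sigma_R$ need not be algebraic. The idea of the next proof is that this failure is detected by a morphism to an affine group.

\begin{proof}[Proof of Theorem C(ii)]
We use the notation of Section \ref{sec:double}. Let $H\subseteq\widetilde G$ be the smallest algebraic subgroup whose Lie algebra $\h$ contains $\g_R$. It is connected, and by Chevalley's theorem \cite[Corollary 7.9]{Bor},
\begin{equation}\label{eq:Chev}
[\h,\h]=[\g_R,\g_R]\subseteq\g_R.
\end{equation}
The Hamiltonian vector field of a function $f$ at $x$ is $(Ra+\tau a)\cdot x$ with $a=df_x$. So every leaf lies in a single $H$-orbit.

Let $Y$ be an irreducible Poisson subvariety of positive dimension, and let $Z$ be the closure of $H\cdot Y$ in $\widetilde G/Q$. Then $Z$ is irreducible, and every nonempty $H$-stable open subset of $Z$ meets $Y$.

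Suppose first that $Z$ has no dense orbit. By Rosenlicht's theorem it has a nonconstant $H$-invariant rational function. Its domain of definition is $H$-stable. So it restricts to a nonconstant regular function on a dense open subset of $Y$ that is a union of leaves, and it is constant on each leaf. The closure of a nonempty level set is a Poisson subvariety of codimension one in $Y$.

Suppose now that $Z$ has a dense orbit $O=H/H_x$. Then $Y^\circ:=Y\cap O$ is open and dense in $Y$, and $Y\setminus Y^\circ$ is a Poisson subvariety. The closed subgroup $H_x[H,H]$ is normal in $H$, so $A:=H/H_x[H,H]$ is affine. The fibers of the natural map $q:O\to A$ are the $[H,H]$-orbits. There are two cases.
\begin{itemize}
\item The map $q$ is nonconstant on $Y^\circ$. Then $Y^\circ$ has a nonconstant regular function. Hence $Y\setminus Y^\circ$ has a component of codimension one, since otherwise this function would extend to the normalization of the projective variety $Y$.
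\item The map $q$ is constant on $Y^\circ$. At a smooth point $y\in Y^\circ$, Lemma \ref{l:double} and \eqref{eq:Chev} give
\[
T_yY\subseteq T_yX\cap([\h,\h]\cdot y)\subseteq F_y.
\]
So the generic rank on $Y$ equals $\dim Y$, and Lemma \ref{l:EK} applies.
\end{itemize}

Starting from $X$, we obtain irreducible Poisson subvarieties $X\supset\dots\supset Y_1\supset Y_0$ with $\dim Y_j=j$. Leaves have even dimension, so $Y_{2k+1}\subseteq D_{2k}$.
\end{proof}

\subsection{Sharpness of the bound}
\begin{proof}[Proof of Theorem C(iii)]
Take $R=R_{\rm st}+R_0$ as in Lemma \ref{l:isotropy}. The varieties $\oRvw$ are $T$-stable, so they and their images in Theorem \ref{t:known}(ii) are Poisson submanifolds for $\sigma_R$. By Lemma \ref{l:isotropy}, the rank of $\sigma_R$ on them is
\[
l(w)-l(v)-\dim(\mathfrak l_0\cap\mathfrak l_{v,w}).
\]
Both $\mathfrak l_0$ and $\mathfrak l_{v,w}$ are Lagrangian for the form $(a,a')-(b,b')$ on $\tor\oplus\tor$. As $R_0$ varies, $\mathfrak l_0$ runs through all Lagrangian subspaces transverse to the diagonal. These form an open subset of one component of the orthogonal Grassmannian. A general member of either component meets a fixed Lagrangian subspace in dimension at most one. So for general $R_0$ all strata have corank at most one, and $\dim D_{2k}\leq2k+1$. Equality follows from (ii).
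\end{proof}

\begin{remark}
Some hypothesis is needed in Theorem C(i). Jouanolou's foliation of degree two on $\Pset^2$ has no invariant algebraic curve \cite{J}. Its linear pull-back to $\Pset^3$ has trivial canonical bundle, and so defines a Poisson structure with no Poisson surface. By Theorem C(ii), this structure does not come from an $r$-matrix.
\end{remark}

\section{Zeros of Poisson structures on Fano manifolds}
In this section we prove Theorem D by applying Mori theory to a minimal Poisson subvariety.

\subsection{Minimal Poisson manifolds}
Call a connected projective Poisson manifold $(Y,\sigma)$ \emph{minimal} if it has no proper nonempty Poisson subvariety. Then $\sigma$ has constant rank $2r$, and every nonempty open subset of a leaf is Zariski dense.

Let $F\subseteq T_Y$ be the tangent bundle of the leaves, and let $\NN=T_Y/F$. The section $\sigma^r$ trivializes $\det F$, so $K_Y\simeq\det\NN^*$. This bundle has transition functions that are constant along the leaves. Therefore
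\begin{equation}\label{eq:BottConn}
c_1(K_Y)\ \text{ lies in the image of }\ H^1(Y,\NN^*)\to H^1(Y,\Omega_Y^1).
\end{equation}

Suppose that $K_Y$ is not nef, and let $\theta$ be an ample rational class. We use the rationality, base point free and cone theorems \cite[Chapter 3]{KM}. They give a rational number $a>0$ and a morphism $\phi:Y\to Y'$ with connected fibers onto a normal projective variety such that
\begin{equation}\label{eq:nefvalue}
\theta+a\,c_1(K_Y)=\phi^*\theta'\quad\text{with $\theta'$ ample.}
\end{equation}
The divisor $-K_Y$ is $\phi$-ample. The face of the cone of curves contracted by $\phi$ is nonzero and is spanned by rational curves. Since $\phi_*\OO_Y=\OO_{Y'}$, there is a Poisson structure $\sigma'$ on $Y'$ for which $\phi$ is Poisson.

\begin{proposition}\label{p:Mori}
In this situation $Y'$ and $\phi$ are smooth, $\dim Y'<\dim Y$, and $(Y',\sigma')$ is minimal of rank $2r$.
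\end{proposition}
\begin{proof}
\emph{Step 1: no germ of a curve lies both in a leaf and in a fiber of $\phi$.}
Let $Z$ be the Zariski closure of such a germ, and let $e=\dim Z$. The map $T_zZ\to\NN_z$ has a kernel at a Zariski dense set of smooth points, hence at all of them. So $\wedge^e\NN^*\to\Omega^e$ vanishes on a resolution of $Z$. By \eqref{eq:BottConn}, $K_Y^e\cdot Z=0$. But $-K_Y$ is ample on $Z$, a contradiction.

\emph{Step 2: every contracted rational curve is numerically equivalent to a curve through a general point of $Y$.}
Let $f:\Pset^1\to Y$ be nonconstant and contracted by $\phi$. As in \cite{BM}, let $\Gamma\subseteq\Pset^1\times Y$ be the germ of submanifold along the graph of $f$ whose fiber over $t$ is the germ of the leaf at $f(t)$. The normal bundle of the graph in $\Gamma$ is $f^*F$, of rank $2r$ and degree $0$. So the deformations $f_s$ of $f$ inside $\Gamma$ form a germ of dimension at least $h^0(f^*F)-h^1(f^*F)=2r$.

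All $f_s$ are contracted by $\phi$. Those with $f_s(0)=f(0)$ map into the same fiber as $f$, so by Step 1 the map $f$ is isolated among them. Hence $s\mapsto f_s(0)$ is a finite map of germs, and its image is a neighborhood of $f(0)$ in its leaf. This neighborhood is Zariski dense in $Y$. So evaluation at $0$ is dominant on some component of $\operatorname{Mor}(\Pset^1,Y)$ through $f$, which proves the claim. In particular, $\dim Y'<\dim Y$.

\emph{Step 3: the fibers of $\phi$ define a regular foliation.}
Let $\GG\subseteq T_Y$ be the saturated subsheaf of vector fields that kill all functions pulled back from $Y'$. By Step 1, $F\cap\GG=0$ at a general point. At such a point $\phi^*\Omega^1_{Y'}\to F^*$ is onto, so $F$ is spanned by the Hamiltonian vector fields of functions on $Y'$. These fields normalize $\GG$ and project to the Hamiltonian fields of $\sigma'$. It follows that $\sigma'$ has generic rank $2r$ and that the saturation $\HH$ of $F\oplus\GG$ in $T_Y$ is involutive. The locus where $\HH$ is not a subbundle is preserved by the local flows of $F$. By minimality it is empty.

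We claim that $F\oplus\GG=\HH$. Both sheaves are reflexive. So otherwise there is a prime divisor $E$ at whose general point $\GG$ is a subbundle of $T_Y$ whose fiber meets that of $F$ nontrivially. We have $d\phi(F)\supseteq\operatorname{Im}\sigma'^\sharp$ at every point. So $d\phi$ is injective on $F$ over the open set where $Y'$ is smooth and $\sigma'$ has rank $2r$. Thus $E$ does not dominate $Y'$. Locally $E$ is then a component of the zero divisor of a function pulled back from $Y'$, and so $\GG$ is tangent to $E$. Therefore $F|_E\cap\GG|_E$ contains a nonzero local vector field on $E$. Its integral curves contradict Step 1. This proves the claim, and so $\GG$ is a subbundle of $T_Y$.

\emph{Step 4: conclusion.}
A general leaf of $\GG$ is a general fiber of $\phi$. It is Fano, hence rationally connected. By \cite[Corollary 2.11]{H}, a regular foliation on a projective manifold with a compact rationally connected leaf is given by the fibers of a smooth morphism $\psi$ onto a projective manifold. Curves contracted by $\psi$ are contracted by $\phi$. The converse holds by Step 2, because rational curves span the contracted face. Hence $\phi=\psi$.

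By Step 3, $d\phi$ is injective on $F$ everywhere. So $\sigma'$ has constant rank $2r$, and $F$ is everywhere spanned by Hamiltonian fields of functions on $Y'$. Preimages of Poisson subvarieties of $Y'$ are therefore Poisson subvarieties, and $Y'$ is minimal.
\end{proof}

\subsection{A nonvanishing theorem}
\begin{theorem}\label{t:nonvanishing}
Let $(Y,\sigma)$ be minimal of rank $2r$, and let $\theta\in H^1(Y,\Omega_Y^1)$ be an ample rational class. Then $\sigma^r(\theta^{2r})\neq0$ in $H^{2r}(Y,\OO_Y)$.
\end{theorem}
\begin{proof}
We use induction on $\dim Y$.

Suppose that $K_Y$ is nef. Here we follow the argument of \cite[\S5]{LPT}. With $c=\dim Y-2r$, the map $\sigma^r:\Omega^{2r}_Y\to\OO_Y$ is the wedge product with a nonzero form $\eta\in H^0(Y,\Omega_Y^c\otimes K_Y^{-1})$. Choose a singular metric $e^{-\varphi}$ on $K_Y$ with plurisubharmonic local weights. Demailly \cite[proof of the Main Theorem]{De} showed that a holomorphic form with values in the dual of a pseudoeffective line bundle on a compact K\"ahler manifold is closed for the Chern connection of such a metric. That is, $\partial(e^\varphi\eta)=0$.

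Thus $e^\varphi\bar\eta$ is a $\bar\partial$-closed $(0,c)$-current with values in $K_Y$. Let $\omega$ be a K\"ahler form representing $\theta$. The Serre duality pairing of this current with $\sigma^r(\theta^{2r})$ is a nonzero multiple of
\[
\int_Y i^{c^2}e^{\varphi}\,\eta\wedge\bar\eta\wedge\omega^{2r}>0.
\]

Suppose that $K_Y$ is not nef. The class $\sigma^r(\theta^{2r})$ depends only on the image of $\theta$ in $H^1(Y,F^*)$. By \eqref{eq:BottConn} and \eqref{eq:nefvalue}, this equals the image of $\phi^*\theta'$. Hence
\[
\sigma^r(\theta^{2r})=\phi^*\big(\sigma'^r(\theta'^{2r})\big).
\]
The class $\sigma'^r(\theta'^{2r})$ is nonzero by Proposition \ref{p:Mori} and induction. Pull-back by a surjective morphism of projective manifolds is injective on cohomology, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $Y$ be minimal under inclusion among the nonempty Poisson subvarieties of $D_{2r}(X,\sigma)$. Its components and its singular locus are Poisson subvarieties. So $Y$ is a minimal Poisson manifold of rank $2r$. For an ample class $\theta$ on $X$, the class $\sigma^r(\theta^{2r})\in H^{2r}(X,\OO_X)$ restricts to a nonzero class on $Y$, by Theorem \ref{t:nonvanishing}. If $X$ is Fano or rationally connected, then $H^j(X,\OO_X)=0$ for all $j>0$, so $r=0$.
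\end{proof}

\end{document}
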